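\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\affine}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\Rat}{\mathrm{Rat}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\adj}{adj}

\title{The Moduli Space of Cubic Rational Maps over the Integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

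\begin{document}

\begin{abstract}
We determine the conjugation invariants of cubic rational maps on $\pp^1$ over an arbitrary ring. Over $\zz[1/3]$, and so in characteristic $2$, the moduli space $M_3$ is open in an explicit hypersurface in $\pp(2,2,3,3,4,6)$. There are nineteen basic invariants over $\zz$ and twelve in characteristic $3$. The formation of $M_3$ commutes with every base change.

For every field $k$ and every point of $M_3(k)$, we decide in terms of the invariants whether the point comes from a map defined over $k$, and we construct such a map when there is one.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Rat_d$ be the space of morphisms $\pp^1\to\pp^1$ of degree $d\ge2$. Silverman \cite{SilSpace} showed that the conjugation action of $\SL$ on $\Rat_d$ has a geometric quotient $M_d$, which is an affine scheme over $\zz$. To study the reduction of maps modulo primes, or maps over fields of positive characteristic, one wants coordinates on this scheme that are valid at every prime. This paper supplies them for $d=3$.

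\subsection{The Moduli Space $M_3$}

For quadratic maps the answer is $M_2\cong\affine^2$, proved by Milnor \cite{Milnor} over $\mathbb{C}$ and by Silverman \cite{SilSpace} over $\zz$. For cubic maps, West \cite[Theorem 3.1]{West} showed that in characteristic zero $M_3$ is the locus where the resultant $\rho$ is nonzero on a hypersurface in $\pp(2,2,3,3,4,6)$. He replaces a map by a binary quartic and a binary quadratic, whose joint invariants are classical \cite{Clebsch}. This description is developed further in \cite{BSS}, and the invariants for $d=4$ are computed in \cite{Shaska4}, again in characteristic zero.

The classical theory does not reach the primes $2$ and $3$. In characteristic $2$ the two binary forms do not determine the map, and in characteristic $3$ there are invariants that do not lift. We attach to a cubic map a monic cubic polynomial $P$ and a quadratic polynomial $N$, well defined up to translation of the variable. Together with $\rho$ they satisfy one equation with integer coefficients,
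\[
(4\rho+D)^2+(\Delta-4E)\rho+T=0,
\]
where $\Delta,D,E,T$ are simple expressions in $P$ and $N$. Our main results are the following.
\begin{itemize}
\item Over \emph{any} ring, the invariants of cubic maps are exactly the translation-invariant functions on this hypersurface (Theorem \ref{main}).
\item Over $\zz[1/3]$, the scheme $M_3$ is given by $\rho\neq0$ and one explicit equation of degree $12$ in $\pp(2,2,3,3,4,6)$ (Corollary \ref{hyp}).
\item The ring of invariants is minimally generated by nineteen explicit elements over $\zz$, and by twelve over $\ff_3$ (Theorem \ref{gens}).
\item The formation of $M_3$ commutes with arbitrary base change, although that of the graded ring of invariants does not (Corollary \ref{bc}).
\end{itemize}
These are the analogues for cubic maps of the results of Deligne \cite{Deligne} for elliptic curves and of Igusa \cite{Igusa} for curves of genus two. The proofs use neither the classical lists of invariants nor machine computation. We do not treat degrees $d\geq4$.

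\subsection{Fields of Definition}

A \emph{model} over $k$ of a point $\xi\in M_3(k)$ is a map with coefficients in $k$ whose class is $\xi$. A model need not exist \cite{SilFOD}; for an abstract description of the obstruction by a conic, see \cite[Corollary 6]{Bresciani}. In characteristic zero West \cite[\S4]{West} made the obstruction explicit, using Mestre's method \cite{Mestre} at general points and separate arguments on the automorphism strata. Shaska \cite{ShaskaFine} has expressed these criteria by quaternion symbols and settled the remaining tetrahedral point.

In Section \ref{construction} we give a necessary and sufficient condition, and a construction of the model, at every point and over every field, perfect or not (Lemma \ref{lift}, Theorems \ref{odd} and \ref{two}). No classification of automorphism groups is needed. In characteristic zero this recovers the known results.

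\section{Invariants and Resolvents}

Let $W\cong\affine^8_\zz$ be the space of pairs $F=(F_0,F_1)$ of cubic forms
\[
F_0=a_0X^3+a_1X^2Y+a_2XY^2+a_3Y^3,\qquad F_1=b_0X^3+b_1X^2Y+b_2XY^2+b_3Y^3,
\]
and let $\rho=\Res(F_0,F_1)$. The group $\mathrm{GL}_2$ acts by $F\mapsto(\det\gamma)^{-1}\gamma^{-1}\circ F\circ\gamma$. Scalars act trivially, so $\mathrm{GL}_2$ and $\SL$ have the same invariants. For a commutative ring $R$ put
\[
\cI(R)=R[W]^{\SL},\qquad M_{3,R}=\Spec\, \cI(R)[1/\rho]_0 .
\]
Invariants are always taken for the group scheme, and the subscript denotes the part of degree zero. We write $\cI=\cI(\zz)$ and $M_3=M_{3,\zz}$. Over an algebraically closed field $k$, the points of $M_{3,k}$ are the conjugacy classes of cubic maps \cite{SilSpace}.

\subsection{A cubic and a quadratic polynomial}

Let $C=\zz[p_1,p_2,p_3,n_2,n_3,n_4]$, graded by the subscripts, and put
\[
P(x)=x^3+p_1x^2+p_2x+p_3,\qquad N(x,y)=n_2xy+n_3(x+y)+n_4,\qquad N(x)=N(x,x).
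\]
The group $\Ga$ acts on $C$ by \emph{translation}, $(P(x),N(x))\mapsto(P(x+t),N(x+t))$. Let $\theta_1,\theta_2,\theta_3$ be the roots of $P$ and $\Delta$ its discriminant. The Hessian
\[
H=(P')^2-\tfrac32PP''=(p_1^2-3p_2)x^2+(p_1p_2-9p_3)x+(p_2^2-3p_1p_3)
\]
satisfies $H(\theta_i)=P'(\theta_i)^2$. Write $H=H_2x^2+H_3x+H_4$ and
\[
Q=H-4N=Q_2x^2+Q_3x+Q_4 .
\]
With $(i,j,k)$ running over the cyclic permutations of $(1,2,3)$, define the translation invariants
\[
D=n_2n_4-n_3^2,\qquad E=\sum P'(\theta_i)N(\theta_j,\theta_k),\qquad T=\prod N(\theta_j,\theta_k).
\]
They lie in $C$ and have degrees $6,6,12$. Lagrange interpolation of $H$ shows that $E=H_4n_2-H_3n_3+H_2n_4$. For $P=x^3+px+q$ one finds
\begin{equation}\label{T}
T=q^2n_2^3-2pqn_2^2n_3+p^2n_2n_3^2+qn_3^3-3qn_2n_3n_4+pn_3^2n_4+pn_2n_4^2+n_4^3 .
\end{equation}
Finally, treating $\rho$ as a translation-invariant variable of degree $6$, put
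\[
\cR=(4\rho+D)^2+(\Delta-4E)\rho+T,\qquad B=C[\rho]/(\cR),\qquad c=\Delta-4E+8(4\rho+D).
\]

\begin{lem}\label{formal}
Let $\kappa_i=P'(\theta_i)N(\theta_j,\theta_k)/\Delta$. Then
\begin{enumerate}
\item $N(\theta_i)=P'(\theta_i)^2(\kappa_j+\kappa_k)$;
\item the elementary symmetric functions of the $\kappa_i$ are $E/\Delta$, $D/\Delta$ and $-T/\Delta^2$;
\item $64\,\cR=c^2-Q(\theta_1)Q(\theta_2)Q(\theta_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
View $N$ as a symmetric bilinear form of determinant $D$, with value $N(x,y)$ on $(x,1)$ and $(y,1)$. The vectors $w_i=(\theta_j-\theta_k)(\theta_i,1)$ have sum zero, and $N(w_j,w_k)=-\Delta\kappa_i$. Hence $N(w_i,w_i)=\Delta(\kappa_j+\kappa_k)$, which is (1).

The Gram determinant of $w_1,w_2$ is therefore $\Delta^2\sum\kappa_j\kappa_k$. It also equals $\det(w_1,w_2)^2D=\Delta D$. The other two assertions of (2) follow from the definitions and $\prod P'(\theta_i)=-\Delta$.

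By (1) and (2) we have $Q(\theta_i)=P'(\theta_i)^2(1-4E/\Delta+4\kappa_i)$. Thus
\[
\textstyle\prod Q(\theta_i)=(\Delta-4E)^2+16(\Delta-4E)D-64T,
\]
which gives (3).
\end{proof}

\subsection{The resolvents of a cubic map}\label{resolvents}

As in \cite{West}, up to sign, consider the fixed point form and the divergence
\[
g=XF_1-YF_0=\sum_{i=0}^4 g_iX^{4-i}Y^i,\qquad
f=\frac{\partial F_0}{\partial X}+\frac{\partial F_1}{\partial Y}=f_0X^2+2f_1XY+f_2Y^2 .
\]
Euler's identity gives
\begin{equation}\label{euler}
4F_0=Xf-\partial g/\partial Y,\qquad 4F_1=Yf+\partial g/\partial X .
\end{equation}
Let $\mathbf f$ be the column vector $(f_0,2f_1,f_2)$ and put
\[
S(x)=\begin{pmatrix}2g_0&g_1&x\\ g_1&2(g_2-x)&g_3\\ x&g_3&2g_4\end{pmatrix}=S(0)+x\,\Omega .
\]
We define
\[
P_F=\tfrac12\det S(x),\qquad Q_F=-\tfrac14\,\mathbf f^{\mathsf T}\adj S(x)\,\mathbf f,\qquad N_F=\tfrac14(H_F-Q_F),
\]
where $H_F$ is the Hessian of $P_F$. These are expanded in the Appendix. The expansion shows that the coefficients $p_i$ and $n_i$ of $P_F$ and $N_F$ are polynomials of degree $i$ on $W$ with \emph{integer} coefficients.

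The polynomial $P_F$ is the resolvent cubic of $g$. It is invariant only up to translation, and to account for this we lift $g$ to a ternary quadratic form, as in \cite{Wood}. The forms $\frac12U^{\mathsf T}S(t)U$ are exactly the ternary quadratic forms that restrict to $g$ at $U=(X^2,XY,Y^2)$. Hence $\Wt=W\times\affine^1$, with last coordinate $t$, is the space of pairs consisting of $F$ and a lift of $g$. It is thus a linear representation of $\SL$ over $\zz$. A group element acts by $S(t)\mapsto MS(t)M^{\mathsf T}$ and $\mathbf f\mapsto M\mathbf f$, where $\det M=1$ and $M\Omega M^{\mathsf T}=\Omega$.

It follows that the coefficients of $P_F(x+t)$ and $N_F(x+t)$ are $\SL$-invariants of $\Wt$. It also follows that translation of $t$ is an action of $\Ga$ commuting with $\SL$. Its quotient is $W$.

\subsection{Indices of the fixed points}

Suppose that $g_0\neq0$ and that $g(z)=g(z,1)$ has distinct roots $z_1,\dots,z_4$. The roots of $P_F$ are $\theta_i=g_0(z_iz_4+z_jz_k)$, and
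\begin{equation}\label{diff}
\theta_i-\theta_j=g_0(z_i-z_j)(z_4-z_k).
\end{equation}
The \emph{index} of $z_m$ is $\iota_m=F_1(z_m,1)/g'(z_m)$. When $\rho\neq0$ it equals $1/(1-\lambda_m)$, where $\lambda_m$ is the multiplier. Since $b_0=g_0$, the residue theorem gives $\sum\iota_m=1$.

\begin{prop}\label{indices}
For the pair $(P_F,N_F)$, over any field, we have
\[
\kappa_i=\iota_i\iota_4+\iota_j\iota_k,\qquad \iota_1\iota_2\iota_3\iota_4=\rho/\Delta .
\]
Moreover $(P_F,N_F,\rho)$ satisfies $\cR=0$ identically on $W$.
\end{prop}

\begin{proof}
After clearing denominators these are polynomial identities over $\zz$, so we may work in characteristic zero.

Write $g=uv$ with $u=g_0(z-z_i)(z-z_4)$ and $v=(z-z_j)(z-z_k)$, and let $\mathbf u,\mathbf v$ be the coefficient vectors. Then $S(\theta_i)=\mathbf u\mathbf v^{\mathsf T}+\mathbf v\mathbf u^{\mathsf T}$, whose adjugate is $-(\mathbf u\times\mathbf v)(\mathbf u\times\mathbf v)^{\mathsf T}$. Hence $4Q(\theta_i)=\det(\mathbf f,\mathbf u,\mathbf v)^2$.

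The sum of the residues of $f\,dz/g$ at $z_i$ and $z_4$ is a linear function of the quadratic $f$, and it vanishes for $f=u$ and $f=v$. Evaluating at $f=1$ and using \eqref{diff}, we see that it equals $-\det(\mathbf f,\mathbf u,\mathbf v)/P'(\theta_i)$. By \eqref{euler} it also equals $4\sigma-2$, where $\sigma=\iota_i+\iota_4$. So $Q(\theta_i)=P'(\theta_i)^2(2\sigma-1)^2$, and
\[
N(\theta_i)=P'(\theta_i)^2\sigma(1-\sigma)=P'(\theta_i)^2(\iota_i+\iota_4)(\iota_j+\iota_k).
\]
Comparison with Lemma \ref{formal}(1) gives the first formula. The second follows from
\[
g_0^3\textstyle\prod F_1(z_m,1)=\Res(g,F_1)=\Res(-YF_0,F_1)=g_0\rho,\qquad \prod g'(z_m)=\Delta/g_0^2 .
\]

Let $1,e_2,e_3,e_4$ be the elementary symmetric functions of the indices. By the usual formula for the resolvent of a quartic, those of the $\kappa_i$ are $e_2$, $e_3-4e_4$ and $e_3^2+(1-4e_2)e_4$. Lemma \ref{formal}(2) now gives $e_2=E/\Delta$, then $e_3=(4\rho+D)/\Delta$, and finally $\cR=0$.
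\end{proof}

\section{The Moduli Space over $\zz$}

\subsection{Invariants over an arbitrary ring}

By Proposition \ref{indices}, we have an $\SL$-invariant and $\Ga$-equivariant morphism
\[
\pi:\Wt\to\Spec B,\qquad (F,t)\mapsto\bigl(P_F(x+t),\,N_F(x+t),\,\rho\bigr).
\]
We show that it is the quotient map by checking that it is finite and birational onto a normal target, as Silverman did for $M_2$. Two standard facts will be used.

The first is Hilbert's criterion, which holds in every characteristic \cite[\S2.4]{DK}. Let a reductive group act linearly over an algebraically closed field. Suppose that some homogeneous invariants of positive degree vanish simultaneously only at vectors whose orbit closure contains $0$. Then the ring of invariants is finite over the algebra that they generate.

The second is the following.

\begin{lem}\label{smith}
Let $\delta:M\to M'$ be a homomorphism of free abelian groups, with $M$ of finite rank. The map $(\ker\delta)\otimes R\to\ker(\delta\otimes R)$ is injective for every ring $R$. If it is bijective for $R=\ff_\ell$ for every prime $\ell$, then it is bijective for every $R$.
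\end{lem}

\begin{proof}
Put $\delta$ in Smith normal form. The hypothesis says that its nonzero elementary divisors equal $1$.
\end{proof}

The lemma applies to the invariants of a fixed degree, with $\delta$ the difference between the coaction and the trivial coaction.

\begin{thm}\label{main}
For every commutative ring $R$, the map $\pi^*:B\otimes R\to R[\Wt]^{\SL}$ is an isomorphism. Consequently
\[
\cI(R)=(B\otimes R)^{\Ga}.
\]
\end{thm}

\begin{proof}
The second assertion follows from the first because $R[\Wt]^{\Ga}=R[W]$. We begin with an algebraically closed field $R=k$.

\emph{Step 1: $B\otimes k$ is a normal domain of dimension $6$.} Suppose the characteristic is not $2$. By Lemma \ref{formal}(3), $B\otimes k$ is obtained from the polynomial ring $k[p_i,Q_j]$ by adjoining a square root of $\prod Q(\theta_i)$. This product is squarefree, since its three factors are distinct primes of $k[\theta_i,Q_j]$. The claim follows.

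In characteristic $2$ we have $\cR=D^2+\Delta\rho+T$. Project the hypersurface to the space of cubics $P$. Every fibre has dimension $3$. There are no singular points above $\Delta\neq0$, since $\partial\cR/\partial\rho=\Delta$. The cubics with a triple root form a curve. The remaining cubics form a surface, and by translation and the grading each is equivalent to $x^2(x+1)$. There $T=n_4(n_3+n_4)^2$ and $\partial\cR/\partial n_4=(n_3+n_4)^2$. So the singular points above this cubic satisfy $n_3+n_4=D=0$, and form a set of dimension at most $2$. The singular locus therefore has dimension at most $4$. By Serre's criterion the hypersurface is normal. It is connected because it is a cone, so it is integral.

\emph{Step 2: the fraction fields agree.} Let $\cK=k(\Wt)(z_1,\dots,z_4)$. It carries commuting actions of $\SL(k)$ and $\mathfrak S_4$. Let $\cK_0$ be the subfield generated by the $\iota_m$ and the roots $\vartheta_i=\theta_i-t$ of $P_F(x+t)$. It is fixed pointwise by $\SL(k)$.

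From $\cK_0$ and $z_1,z_2,z_3$ we recover $z_4$ and $g_0$ by \eqref{diff}, then $t$, and then $F_1(z,1)=g(z)\sum\iota_m/(z-z_m)$. So $\cK=\cK_0(z_1,z_2,z_3)$. As $\cK$ has transcendence degree $9$, the elements $\vartheta_i,\iota_i,z_i$ with $1\le i\le3$ are algebraically independent. Since $\SL(k)$ has a dense orbit on triples of points, $\cK^{\SL(k)}=\cK_0$. Hence every invariant of $\Wt$ lies in $\cK_0^{\mathfrak S_4}$.

Let $\cK_1\subseteq\cK_0^{\mathfrak S_4}$ be the fraction field of the image of $\pi^*$. It contains the symmetric functions of the $\vartheta_i$, and by the proof of Proposition \ref{indices} those of the $\iota_m$. So $\cK_0/\cK_1$ is Galois. Any element of its group, after composition with an element of $\mathfrak S_4$, fixes every $\iota_m$. It then fixes the three distinct elements $\kappa_i$. By the definition of the $\kappa_i$, it permutes them as it permutes the $\vartheta_i$, so it is the identity. Thus $\cK_1=\cK_0^{\mathfrak S_4}$. This field has transcendence degree $6$, so $\pi^*$ is injective by Step 1.

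\emph{Step 3: finiteness.} Suppose that $\pi(F,t)=(x^3,0,0)$. By \eqref{diff}, either $g=0$ or $g$ has a root of multiplicity at least $3$. Acting by $\SL(k)$, we may assume $g_0=g_1=g_2=0$. Then $P_F=x^3$, so $t=0$, and the formulas of the Appendix give
\[
0=n_2=4a_0b_3-a_1^2-a_0g_3,\qquad 0=n_4=-a_0^2g_3^2 .
\]
If $a_0=0$, then $a_1=0$ and $F=(a_2XY^2+a_3Y^3,\,b_3Y^3)$. This tends to $0$ under the diagonal torus.

If $a_0\neq0$, then $g_3=0$ and $F=(XG+a_3Y^3,\,YG)$ with $G=a_0X^2+a_1XY+b_3Y^2$. Now $\rho=0$ forces $a_3=0$, so $S(t)=0$, and $n_2=0$ says that $G$ is a square. Moving the root of $G$ to $(1:0)$ returns us to the previous case.

By Hilbert's criterion, $k[\Wt]^{\SL}$ is finite over $B\otimes k$. By Steps 1 and 2 the two rings are equal.

\emph{Step 4: arbitrary rings.} Invariants commute with field extension, so the theorem holds for every field $k$. In each degree it says that the composite
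\[
B\otimes k\to\zz[\Wt]^{\SL}\otimes k\hookrightarrow k[\Wt]^{\SL}
\]
is bijective, so both arrows are bijective. Also $B$ is torsion-free, as $\cR$ is primitive. The first arrow therefore gives $B=\zz[\Wt]^{\SL}$, and the second allows us to apply Lemma \ref{smith}.
\end{proof}

\subsection{The equation away from $3$}

If $3$ is invertible, there is a unique translation making $p_1=0$, namely $t=g_2/3$. In that case we write $P_F(x+g_2/3)=x^3+px+q$, and let $n_2,n_3,n_4$ refer to $N_F(x+g_2/3)$. Then $(B\otimes R)^{\Ga}\cong (B\otimes R)/(p_1)$, and we obtain the following.

\begin{cor}\label{hyp}
Let $R$ be a $\zz[1/3]$-algebra. Then $\cI(R)$ is generated by $p,n_2,q,n_3,n_4,\rho$, subject to the single relation
\begin{equation}\label{rel}
(4\rho+n_2n_4-n_3^2)^2-(4p^3+27q^2+4p^2n_2+36qn_3-12pn_4)\rho+T=0,
\end{equation}
with $T$ as in \eqref{T}. Thus $M_{3,R}$ is the subscheme of $\pp(2,2,3,3,4,6)_R$ defined by \eqref{rel} and $\rho\neq0$.
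\end{cor}

For instance, $z\mapsto z^3$ has $(p,q,n_2,n_3,n_4,\rho)=(-1,0,3,0,-2,1)$, and \eqref{rel} reads $4+16-20=0$. Over $\qq$, completing the square as in Lemma \ref{formal}(3) gives West's theorem in other coordinates.

\subsection{The basic invariants}

For $u\in C[x]$ let
\[
[u]=\sum_{i=1}^3\frac{u(\theta_i)}{P'(\theta_i)}\in C .
\]
This is the coefficient of $x^2$ in the remainder of $u$ modulo $P$. It is translation invariant whenever $u$ is a polynomial in $P$, $N$ and their derivatives. Put
\[
P_1=\tfrac12P''=3x+p_1,\qquad N_1=\tfrac12N'=n_2x+n_3,\qquad m_{2i}=(P')^i,\qquad m_{2i+1}=P_1(P')^i .
\]
Table \ref{tab} defines elements of $C^{\Ga}$, and hence, by evaluation at $(P_F,N_F)$, elements of $\cI$. The \emph{$N$-degree} is the degree as a polynomial in $n_2,n_3,n_4$. Translation preserves both gradings.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{rclccl}
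\hline
\multicolumn{3}{c}{Invariant}&Degree&$N$-degree&\\ \hline
$I$&$=$&$p_1^2-3p_2$&$2$&$0$&\\
$J$&$=$&$2p_1^3-9p_1p_2+27p_3$&$3$&$0$&\\
$\Delta$&$=$&$(4I^3-J^2)/27$&$6$&$0$&\\
$L_{2+j}$&$=$&$[m_jN]$&$2+j$&$1$&$0\le j\le5$\\
$K_{6+j}$&$=$&$[m_jN^2]$&$6+j$&$2$&$0\le j\le5$\\
$V_{9+j}$&$=$&$[m_jN^2N_1]$&$9+j$&$3$&$j=0,2,4$\\ \hline
\end{tabular}
\medskip
\caption{Integral invariants of a cubic map}\label{tab}
\end{table}

In particular
\begin{equation}\label{L}
L_2=n_2,\qquad \tfrac12L_3=3n_3-p_1n_2,\qquad L_4=(p_1^2-2p_2)n_2-2p_1n_3+3n_4 .
\end{equation}

\begin{thm}\label{gens}
\begin{enumerate}
\item The ring $\cI$ is minimally generated over $\zz$ by the nineteen invariants
\[
I,\ J,\ \Delta,\ \rho,\quad L_2,\ \tfrac12L_3,\ L_4,\dots,L_7,\quad K_6,\dots,K_{11},\quad V_9,\ V_{11},\ V_{13}.
\]
\item The ring $\cI(\ff_3)$ is minimally generated by the twelve invariants
\[
p_1,\ \Delta,\ \rho,\quad L_2,\ L_4,\ L_6,\quad K_6,\ K_8,\ K_{10},\quad V_9,\ V_{11},\ V_{13}.
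\]
\item The monomials $p_1\Delta^sT^r\rho^e$, with $s,r\geq0$ and $e\in\{0,1\}$, form a basis for the cokernel of $\cI\otimes\ff_3\to\cI(\ff_3)$.
\end{enumerate}
\end{thm}

When $2$ is invertible in $R$, the module $B\otimes R$ is free over $C\otimes R$ with the invariant basis $1,\rho$. So
\begin{equation}\label{split}
\cI(R)=(C\otimes R)^{\Ga}[\rho]/(\cR).
\end{equation}
We therefore study $\Lambda=(C\otimes\ff_3)^{\Ga}$, which contains $p_1$, and its subring $\Lambda'=C^{\Ga}\otimes\ff_3$. The method is the usual one for $\Ga$ (compare \cite{vdE}): invert an invariant to obtain a slice, and then control denominators by reducing modulo that invariant.

\begin{lem}\label{lam}
The ring $\Lambda$ is generated by $p_1,\Delta,T$ and the $L_{2+2i},K_{6+2i},V_{9+2i}$ with $0\le i\le2$.
\end{lem}

\begin{proof}
We first note that
\begin{equation}\label{cubic3}
\ff_3[p_1,p_2,p_3]^{\Ga}=\ff_3[p_1,\Delta].
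\end{equation}
Indeed, where $p_1\neq0$ a unique translation makes $p_2=0$, and then $\Delta=-p_1^3p_3$. So every invariant lies in $\ff_3[p_1^{\pm1},\Delta]$. Negative powers of $p_1$ cannot occur, because the powers of $\Delta\equiv-p_2^3$ are linearly independent modulo $p_1$.

Next let $\bar C=C/(3,p_1)$. In this ring $p_2$ is invariant, and so is
\[
V=n_2^3P(-n_3/n_2)=p_3n_2^3-p_2n_2^2n_3-n_3^3 .
\]
Where $n_2\neq0$, a unique translation makes $n_3=0$. Hence $\bar C[1/n_2]^{\Ga}=\ff_3[n_2^{\pm1},p_2,D,V]$, and identities between invariants may be checked at $n_3=0$. In this way \eqref{T} gives $V^2=n_2^3T-D^3-p_2n_2^2D^2$. Every invariant is therefore a linear combination of monomials $n_2^l\,p_2^iT^rD^sV^e$ with $l\in\zz$ and $e\le1$. Modulo $n_2$ we have
\begin{equation}\label{modn2}
D\equiv-n_3^2,\qquad V\equiv-n_3^3,\qquad T\equiv p_3n_3^3+p_2n_3^2n_4+n_4^3,
\end{equation}
so the monomials $p_2^iT^rD^sV^e$ remain independent. As before, no negative $l$ occurs. Thus
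\[
\bar C^{\Ga}=\ff_3[p_2,T,n_2,D,V]=\ff_3[p_2,T]\oplus\mathfrak a,
\]
where $\mathfrak a$ is the ideal of $\bar C^{\Ga}$ generated by $n_2,D,V$.

In $\bar C$ we have $P'=p_2$. Computing at $n_3=0$, we find that in $\bar C$
\begin{equation}\label{modp1}
L_{2+2i}=p_2^in_2,\qquad K_{6+2i}=-p_2^i(D+p_2n_2^2),\qquad V_{9+2i}=-p_2^iV,\qquad \Delta=-p_2^3 .
\end{equation}
So the proposed generators generate the subring $\ff_3[p_2^3,T]\oplus\mathfrak a$ of $\bar C$.

Now let $\Phi\in\Lambda$ be homogeneous, and write its image in $\bar C$ as $\varphi(p_2,T)+\alpha$ with $\alpha\in\mathfrak a$. Set $n_2=n_3=0$. Then $N$ is fixed by translation, so by \eqref{cubic3} $\Phi$ becomes an element of $\ff_3[p_1,\Delta,n_4]$. Modulo $p_1$ this element is $\varphi(p_2,n_4^3)$. Hence $\varphi(p_2,T)\in\ff_3[p_2^3,T]$. So $\Phi$ differs from a polynomial in the proposed generators by $p_1\Phi'$, with $\Phi'\in\Lambda$ of smaller degree. Induction on the degree finishes the proof.
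\end{proof}

\begin{lem}\label{lamprime}
The ring $\Lambda'$ is generated by $T$ and the entries of Table \ref{tab}, and $\Lambda=\Lambda'\oplus p_1\ff_3[\Delta,T]$.
\end{lem}

\begin{proof}
Let $\Lambda''\subseteq\Lambda'$ be the ring that these elements generate. Modulo $3$ we have $I=p_1^2$, $J=-p_1^3$ and $P_1=p_1$. So $\Lambda''$ contains $p_1^a$ for $a\geq2$, as well as $p_1L_{2+2i}=L_{3+2i}$ and $p_1K_{6+2i}=K_{7+2i}$. By \eqref{L} we also have $p_1N_1=L_4-IL_2-L_2P'$ modulo $3$, whence
\[
p_1V_{9+2i}=(L_4-IL_2)K_{6+2i}-L_2K_{8+2i}\in\Lambda''.
\]
Here $K_{12}=[m_6N^2]=IK_{10}-\Delta K_6$, because each $P'(\theta_i)$ is a root of $y^3-Iy^2+\Delta$. Lemma \ref{lam} now gives $\Lambda=\Lambda''+p_1\ff_3[\Delta,T]$.

It remains to show that $\Lambda'\cap p_1\ff_3[\Delta,T]=0$. By the two gradings, it is enough to show that no monomial $p_1\Delta^sT^r$ lifts to $C^{\Ga}$. If one did, setting $(n_2,n_3,n_4)=(0,0,1)$ would lift $p_1\Delta^s$ to $\zz[p_1,p_2,p_3]^{\Ga}$. Then all $s+1$ monomials $p_1^{6i+1}\Delta^{s-i}$ would lift. This is impossible, since $\qq[p_1,p_2,p_3]^{\Ga}=\qq[I,J]$ has dimension $s$ in degree $6s+1$.
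\end{proof}

\begin{proof}[Proof of Theorem \ref{gens}]
The relation $\cR=0$ expresses $T$ as a quadratic form in invariants of degree $6$. So in passing from $\Lambda$ or $\Lambda'$ to the corresponding ring \eqref{split}, the generator $T$ is exchanged for $\rho$, and minimal generating sets go to minimal generating sets. The two lemmas thus give (3), generation in (2), and generation of $\cI\otimes\ff_3$ in (1). By \eqref{L} and Corollary \ref{hyp}, the elements $I,J,L_2,\frac12L_3,L_4,\rho$ generate $\cI\otimes\zz[1/3]$. Each graded piece of $\cI$ is a finitely generated group, so the nineteen elements generate $\cI$.

It remains to check that the generating sets of Lemmas \ref{lam} and \ref{lamprime} are minimal. Put $e=1$ for the first and $e=2$ for the second. In each set the generators have distinct bidegrees. So we must show that none is a linear combination of products of two or more generators with the same bidegree. In $N$-degree $0$ this is clear. In the other cases we use \eqref{modn2} and \eqref{modp1}.
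\begin{itemize}
\item A product of $N$-degree $1$ and degree at most $7$ is divisible by $p_1^e$, while the generators $L_j$ are not.
\item Set $n_2=0$, so that every $L_j$ becomes divisible by $p_1$. A product of $N$-degree $2$ and degree at most $11$ is then divisible by $p_1^e$, while the generators $K_j$ are not.
\item Still with $n_2=0$, a product of $N$-degree $3$ and degree at most $13$ is divisible by $p_1$, while $V_9,V_{11},V_{13}$ and $T$ are not.\qedhere
\end{itemize}
\end{proof}

\begin{rem}
Each of the thirteen generators other than $I,J,L_2,\frac12L_3,L_4,\rho$ is a polynomial in these six over $\zz[1/3]$, found by putting $p_1=0$ in Table \ref{tab}. Since $\cI$ is torsion-free, the ideal of all relations is the saturation at $3$ of the ideal given by these thirteen equations and \eqref{rel}. We do not list a minimal set of relations.
\end{rem}

\subsection{Base change}

\begin{cor}\label{bc}
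For every ring $R$, the map $\cI\otimes R\to\cI(R)$ is bijective in all degrees $n\not\equiv1\pmod 6$. In particular
\[
M_{3,R}=M_3\times\Spec R .
\]
For $R=\ff_3$ the map fails to be surjective in every degree $n\equiv1\pmod6$.
\end{cor}

\begin{proof}
For $R=\ff_\ell$ with $\ell\neq3$, the map is bijective in all degrees by Corollary \ref{hyp}. For $R=\ff_3$, Theorem \ref{gens}(3) shows that the cokernel is nonzero exactly in the degrees $n\equiv1\pmod6$. Now apply Lemma \ref{smith}. Only degrees divisible by $6$ contribute to $\cI(R)[1/\rho]_0$.
\end{proof}

\section{Constructing Maps from their Moduli}\label{construction}

\subsection{Coordinates of a moduli point}

Let $k$ be any field and $\xi\in M_3(k)$. A \emph{triple} is a solution $(P,N,\rho)$ of $\cR=0$ with $\rho\neq0$. To \emph{rescale} a triple by $\mu$ is to multiply each coordinate of degree $i$ by $\mu^i$. By Theorem \ref{main}, $\pi$ is a quotient map, so it is surjective on $\bar k$-points. Hence the triples over $\bar k$ lying above $\xi$ form a single orbit under translation and rescaling.

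A triple is \emph{realized over $k$} if it lies in $\pi(\Wt(k))$. This property is preserved by translating and rescaling by elements of $k$. The point $\xi$ has a model over $k$ if and only if some triple above it is realized over $k$.

\begin{lem}\label{lift}
There is a triple over $k$ above $\xi$, except when $k$ has characteristic $3$ and $\xi$ is the class of $z^3+\lambda z$ with $\lambda^3\in k$ and $\lambda\notin k$. In the exceptional case $\xi$ has no model over $k$.
\end{lem}

\begin{proof}
Choose a triple over $\bar k$. Let $e$ be the greatest common divisor of the degrees of the generators of $\cI(k)$ that do not vanish on it. Rescale so that some Laurent monomial of degree $e$ in these generators equals $1$. Quotients of invariants of equal degree have values in $k$, so now all of $\cI(k)$ has values in $k$. If the characteristic is not $3$, Corollary \ref{hyp} finishes the proof.

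Suppose the characteristic is $3$. If $p_1\neq0$, translate so that $p_2=0$. The coordinates of the new triple are values of elements of $\Lambda[1/p_1]$, so they lie in $k$. If $n_2\neq0$, translate so that $n_3=0$ and argue in the same way. If $p_1=n_2=0\neq n_3$, translate so that $n_4=0$. Then $K_6=n_3^2$, $V_9=n_3^3$, $K_8=p_2n_3^2$ and $T=p_3n_3^3$, so again the triple is over $k$.

Finally let $p_1=n_2=n_3=0$. All generators of $\cI(k)$ other than $\Delta$ and $\rho$ vanish, so $\xi$ is determined by $\Delta/\rho$. The map $z^3+\lambda z$ has a triple of this kind, with $\Delta/\rho=(1-\lambda)^3$. So $\xi$ is the class of such a map with $\lambda^3\in k$, and if $\lambda\in k$ we are done. Conversely, a triple over $k$ above $\xi$ satisfies $\Delta=-p_2^3$ and $\rho^2-p_2^3\rho+n_4^3=0$. Then $\rho$ is both purely inseparable and of degree at most $2$ over the subfield of cubes of $k$. So $\rho$ is a cube, and $\lambda\in k$.
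\end{proof}

\subsection{Characteristic different from $2$}

Here we encode a map by a self-adjoint operator and a vector, in the manner of \cite{BG}. A triple is equivalent to a solution $(P,Q,c)$ of $c^2=\prod Q(\theta_i)$ for which $\rho\neq0$. Given a triple over $k$, let $G$ be the monic greatest common divisor of $P$ and $Q$, and put
\[
r=3-\deg G,\qquad \frac{Q(x)}{P(x)}=\sum_{i\geq0}h_ix^{-i-1}.
\]
For $r\geq1$ define a conic $\mathcal C$ by
\begin{equation}\label{conic}
\begin{array}{ll}
\sum_{i,j=0}^2h_{i+j}x_ix_j=0&\text{if } r=3,\\[4pt]
h_0x_0^2+2h_1x_0x_1+h_2x_1^2+(h_1^2-h_0h_2)x_2^2=0\qquad&\text{if } r=2,\\[4pt]
x_0^2-\delta x_1^2-h_0x_2^2=0,\quad \delta=\operatorname{disc}G,&\text{if } r=1 .
\end{array}
\end{equation}

\begin{prop}\label{realize}
A triple over $k$ is realized over $k$ if and only if $r=0$ or $\mathcal C(k)\neq\emptyset$.
\end{prop}

\begin{proof}
Let $\cV=k^3$ be the space of binary quadratic forms, with the $\SL$-invariant pairing
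\[
\langle u,u'\rangle=-2u^{\mathsf T}\Omega^{-1}u'=u_1u_1'-2u_0u_2'-2u_2u_0' .
\]
It is isotropic, of determinant $-1$ modulo squares. Any ternary space with these two properties is isometric to $\cV$: complete an isotropic vector to a hyperbolic plane, and take the orthogonal line.

Put $A=-S(t)\Omega^{-1}$ and $v=\mathbf f/2$. By \eqref{euler}, this is a bijection between points $(F,t)\in\Wt(k)$ and pairs consisting of a self-adjoint operator $A$ on $\cV$ and a vector $v$. Since $S(x+t)=(x-A)\Omega$, the triple of $(F,t)$ satisfies
\begin{equation}\label{Av}
P=\det(x-A),\qquad Q/P=\langle v,(x-A)^{-1}v\rangle,\qquad\text{so that}\quad h_i=\langle v,A^iv\rangle .
\end{equation}
The formula $h_i=[x^iQ]$ gives $\det(h_{i+j})_{0\le i,j\le2}=-\prod Q(\theta_i)=-c^2$. Hence $c=\pm2\det(v,Av,A^2v)$ as polynomials on $\Wt$. Replacing $v$ by $-v$ therefore changes the sign of $c$ and preserves $P$ and $Q$. So a triple is realized as soon as \eqref{Av} has a solution $(A,v)$.

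Let $U=k[x]/(P/G)$, with the pairing $\langle x^i,x^j\rangle=h_{i+j}$. It is nondegenerate because $Q/G$ is prime to $P/G$, and multiplication by $x$ is self-adjoint.

\emph{Necessity.} Let $(A,v)$ realize the triple. We claim that $k[A]v$ is nondegenerate. Otherwise its radical is an $A$-stable isotropic line orthogonal to $v$, and we may move this line to the span of $Y^2$. Stability then gives $g_0=g_1=0$, and orthogonality gives $f_0=0$. So $a_0=b_0=0$, contrary to $\rho\neq0$.

Thus $k[A]v\cong U$ and $\cV=U\perp U'$, where $A$ has characteristic polynomial $G$ on $U'$. For $r=3$ or $r=2$, comparison of determinants shows that the form in \eqref{conic} is isometric to $\cV$, so it is isotropic.

Let $r=1$. If $\delta=0$, then $(0:1:0)\in\mathcal C(k)$. Otherwise put $A_0=G'(A)$ on $U'$. It has trace zero and $A_0^2=\delta$, so $U'$ has a basis of the form $w,A_0w$. Its Gram matrix has the shape
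\begin{equation}\label{gram}
\begin{pmatrix}x_1&x_0\\ x_0&\delta x_1\end{pmatrix}.
\end{equation}
The determinant of $U'$ is $-h_0$ modulo squares, which gives a point of $\mathcal C$.

\emph{Sufficiency.} We construct a space $U'$ with a self-adjoint operator of characteristic polynomial $G$, such that $U\perp U'$ is isotropic of determinant $-1$ modulo squares.
\begin{itemize}
\item If $r=3$, take $U'=0$.
\item If $r=2$, take $U'=\langle h_1^2-h_0h_2\rangle$, with $A$ acting by the root of $G$.
\item If $r=1$ and $\delta=0$, take $U'=\langle-h_0\rangle\perp\langle1\rangle$, with $A$ acting by the root of $G$.
\item If $r=1$ and $\delta\neq0$, the conic is smooth, so it has a $k$-point with $x_2\neq0$. Define $U'$ by \eqref{gram}, and define $A$ by letting $G'(A)$ send $w_1\mapsto w_2\mapsto\delta w_1$ on the basis. Then multiply the form on $U'$ by a scalar so that it represents $-h_0$.
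\item If $r=0$, take $U'=k[x]/(P)$ with the pairing $[uu']$, and let $A$ be multiplication by $x$. The vector $1$ is isotropic and the determinant is $-1$.
\end{itemize}
Let $A$ act on $U$ as multiplication by $x$, and let $v$ be the class of $1$ in $U$. An isometry $U\perp U'\cong\cV$ gives a solution of \eqref{Av}. After adjusting the sign of $v$, the map is given by $S(t)=-A\Omega$, $\mathbf f=2v$ and \eqref{euler}.
\end{proof}

Different triples over $k$ above $\xi$ can give different conics, so we make a choice. If $Q_2\neq0$, translate so that $Q_3=0$. If then $p_1=p_3=0$, all coordinates of odd degree vanish; in that case rescale by $Q_2^{-1/2}$, which keeps the triple over $k$ and makes $Q_2=1$. We call the resulting triple \emph{normalized}. A triple with $Q_2=0$ is already normalized.

\begin{thm}\label{odd}
Let $k$ be a field of characteristic different from $2$, and let $\xi\in M_3(k)$ be a point that is not exceptional in the sense of Lemma \ref{lift}. Choose a normalized triple over $k$ above $\xi$. Then $\xi$ has a model over $k$ if and only if $r=0$ or the conic \eqref{conic} has a $k$-point. In that case the proof of Proposition \ref{realize} constructs a model.
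\end{thm}

\begin{proof}
The condition is sufficient by Proposition \ref{realize}.

It holds automatically if $h_0=Q_2$ is $0$ or $1$. Indeed, for $r=1$ we have $h_0\neq0$, so $h_0=1$ and $(1:0:1)$ is a point. For $r\geq2$ and $h_0=0$, there is the point $(1:0:0)$. For $r\geq2$ and $h_0=1$, the orthogonal complement of $(1,0,0)$ is a plane of determinant $-1$ modulo squares, hence isotropic.

In the remaining case $Q_2\neq0$, $Q_3=0$ and $(p_1,p_3)\neq(0,0)$. Suppose that $\xi$ has a model over $k$, and translate its triple so that $Q_3=0$. It then differs from ours by a rescaling $\mu$. We have $\mu^2\in k$, and either $\mu$ or $\mu^3$ lies in $k$. So $\mu\in k$, our triple is realized over $k$, and Proposition \ref{realize} applies.
\end{proof}

\subsection{Characteristic $2$}

\begin{thm}\label{two}
Let $k$ be a field of characteristic $2$. Let $\xi\in M_3(k)$ have coordinates $p,q,n_2,n_3,n_4,\rho\in k$ as in Corollary \ref{hyp}, and put $\epsilon=n_4+pn_2$. In each of the following cases, $\xi$ has a model over $k$ if and only if the given equation has a solution in $k$:
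\[
\begin{array}{lll}
\mathrm{(a)}& q\neq0: & x^2+py^2+qy=\epsilon;\\[2pt]
\mathrm{(b)}& q=0,\ n_3\epsilon\neq0: & \epsilon(x^2+py^2)+Dy=\rho;\\[2pt]
\mathrm{(c)}& q=\epsilon=0,\ n_3\neq0: & n_2x^2+n_3xy+n_2^2y^2=n_2\rho;\\[2pt]
\mathrm{(d)}& q=n_3=n_4=0,\ \epsilon\neq0:\qquad & x^2=n_2\rho .
\end{array}
\]
In all other cases $\xi$ has a model over $k$. The proof gives the models explicitly.
\end{thm}

\begin{proof}
Here $f=g_1X^2+g_3Y^2$ and $\Delta=q^2$. We use the coordinates $g_i,a_0,a_1,b_3$ on $W$ and the formulas of the Appendix. Every cubic map over $k$ can be put in one of two normal forms by $\mathrm{GL}_2(k)$, without changing its invariants.

\emph{First form: $f\neq0$.} Exchanging $X$ and $Y$ if necessary, we have $g_1\neq0$. A diagonal matrix makes $g_1=1$, and a translation of $z$ then makes $g_2=0$. Now $g_3=p$ and $g_4=q+p^2g_0$. Put $u=a_1+pg_0$ and $w=b_3+pa_0$. Then $p,q,g_0,a_0,u,w$ are free parameters, and
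\begin{equation}\label{first}
n_2=qg_0+u^2+w+p,\qquad n_3=q(1+a_0)+uw,\qquad \epsilon=(w+p)^2+pu^2+qu .
\end{equation}
If $q=0$, then with $s=a_0+ug_0$ we have
\begin{equation}\label{firstb}
n_4=w(w+p),\qquad D=w\epsilon,\qquad \rho=\epsilon\,(w^2g_0^2+ws+ps^2).
\end{equation}
The first two follow from \eqref{first}. For the third, use $g_0\rho=\Res(g,F_1)$ and $g=(z^2+p)(g_0z^2+z+pg_0)$. Modulo the two factors, $F_1$ is congruent to $uz+w+p$ and to $a_0z^2+uz+b_3$ respectively. Its resultants with the two factors are therefore $\epsilon$ and $g_0(w^2g_0^2+ws+ps^2)$.

\emph{Second form: $f=0$.} Now $g_1=g_3=0$, so there are at most two fixed points. Move a $k$-point that is not fixed to $\infty$, and its image to $0$. Then $a_0=0$, and
\begin{equation}\label{second}
p=g_2^2,\qquad q=\epsilon=0,\qquad n_2=g_0g_4+a_1(g_2+a_1),\qquad n_3=g_2n_2 .
\end{equation}
Put $x=g_0b_3^2+g_0g_4(g_2+a_1)+a_1^3$ and $y=n_2+g_2a_1$. B\'ezout's determinant for the resultant gives
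\begin{equation}\label{secondb}
\rho=\det\begin{pmatrix}g_0a_1&g_0b_3&g_0g_4\\ g_0b_3&n_2&a_1b_3\\ g_0g_4&a_1b_3&b_3^2+g_4(g_2+a_1)\end{pmatrix}=x^2+g_2xy+n_2y^2 .
\end{equation}
Any values of $g_2,n_2,a_1,x$ in $k$ occur. Indeed they prescribe only $g_0g_4$ and $g_0b_3^2$, and any two values of these can be attained with $g_0\neq0$ and $b_3\in\{0,1\}$.

By \eqref{firstb} and \eqref{second}, the models of $\xi$ have the second form if $q=\epsilon=0$, and the first form otherwise. Over $\bar k$ there is a model whose invariants are exactly the given coordinates.

In cases (b) and (c), and in case (a) when $p\neq0$, there are nonzero invariants of coprime degrees; for (c), note that $n_2\neq0$ by \eqref{second}. So a model over $k$, if there is one, can be rescaled over $k$ to have exactly the given coordinates. In case (a) with $p=0$, the equation is always solvable. Hence in (a)--(c) it suffices to decide when the given coordinates are attained over $k$.

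(a) The last equation of \eqref{first} is the stated one, with $x=w+p$ and $y=u$. Given a solution, the first two equations determine $g_0$ and $a_0$. The resultant is then correct, since \eqref{rel} is linear in $\rho$ with coefficient $q^2\neq0$.

(b) The model over $\bar k$ has $w=D/\epsilon$ and $uw=n_3\neq0$. So $u$ and $w$ lie in $k^\times$, are determined by the coordinates, and satisfy \eqref{first}. The parameters $g_0$ and $s$ remain free, and \eqref{firstb} is the stated equation with $x=wg_0$ and $y=s$.

(c) Here $g_2=n_3/n_2\in k^\times$, so $x$ and $y$ in \eqref{secondb} can take any values.

In the remaining cases $q=n_3=0$, and we may rescale by the square root of any element of $k^\times$.

(d) Here $D=0$, so $w=0$ and $\rho/(p^2n_2)=s^2$. This quotient has degree zero, so the condition is necessary. Conversely, rescale so that $n_2+p\in\{0,1\}$, and take $u=n_2+p$, $w=g_0=0$ and $a_0=s$.

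If $\epsilon\neq0$ and $n_4\neq0$, then $w=D/\epsilon\neq0$ and $u=0$. Rescale so that $\rho=\epsilon$, and take $a_0=0$ and $g_0=1/w$.

If $\epsilon=0$ and $p\neq0$, then $n_2=0$ by \eqref{second}. Rescale so that $p=1$, and take $g_2=x=1$ and $a_1=1+\rho$.

If $\epsilon=p=0$, then $g_2=0$ and \eqref{secondb} reads $x^2=\rho+n_2^3$. If the right side is nonzero, rescaling by its square root makes it a square in $k$.
\end{proof}

\subsection{Examples}

The obstruction does occur in both small characteristics. Let $\tau$ be an indeterminate.

Over $\ff_2(\tau)$, the coordinates $p=q=n_4=\rho=\tau$ and $n_2=n_3=0$ satisfy \eqref{rel}. Equation (a) is $x^2=\tau(y^2+y+1)$. It has no solution, because the right side has odd valuation at $\tau=0$. So this point has no model over $\ff_2(\tau)$. If $\omega$ generates $\ff_4$, the solution $(0,\omega)$ gives the model
\[
z\longmapsto\frac{\omega^2z^3+z^2+\omega^2\tau z+\omega\tau}{\omega^2\tau^{-1}z^3+\omega z^2+z+\omega\tau}.
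\]

Over $\ff_3(\tau)$, take $P=(x-1)(x^2+1)$, $Q=\tau(x^2+1)$ and $c=0$, so that $\rho=-(1+\tau)^2$. This triple is normalized and has $r=1$. Its conic $x_0^2+x_1^2=\tau x_2^2$ has no rational point, again by the valuation at $\tau=0$. So there is no model over $\ff_3(\tau)$.

\section{Appendix: Expressions for the resolvents}

The functions $g_0,\dots,g_4,a_0,a_1,b_3$ are coordinates on $W$ over $\zz$, since
\begin{align*}
F_0&=a_0X^3+a_1X^2Y+(b_3-g_3)XY^2-g_4Y^3,\\
F_1&=g_0X^3+(g_1+a_0)X^2Y+(g_2+a_1)XY^2+b_3Y^3 .
\end{align*}
We have $f_0=g_1+4a_0$, $f_1=g_2+2a_1$ and $f_2=4b_3-g_3$. Put $w=a_0g_3-b_3g_1$. The coefficients of $P_F$ and $Q_F$ are
\begin{align*}
p_1&=-g_2,\qquad p_2=g_1g_3-4g_0g_4,\qquad p_3=4g_0g_2g_4-g_1^2g_4-g_0g_3^2,\\
Q_2&=f_1^2-f_0f_2,\\
Q_3&=g_4f_0^2-g_3f_0f_1+g_2f_0f_2-g_1f_1f_2+g_0f_2^2,\\
Q_4&=(g_1g_3+2w)^2-g_2(g_4f_0^2+g_0f_2^2)-4g_0g_4f_1^2+2f_1(g_1g_4f_0+g_0g_3f_2).
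\end{align*}
From $4n_2=H_2-Q_2$, $8n_3=H_3-Q_3$ and $4n_4=H_4-Q_4$, those of $N_F$ are
\begin{align*}
n_2&=3g_0g_4-g_1g_3-a_1(g_2+a_1)-w+4a_0b_3,\\
n_3&=g_4(g_1+a_0)(g_1-2a_0)+g_0(g_3-b_3)(g_3+2b_3)\\
&\qquad+a_1(a_0g_3+b_3g_1)+a_0g_2(g_3-2b_3)-4g_0g_2g_4,\\
n_4&=-w(w+g_1g_3)-g_1^2g_4(g_2+a_1)+a_1g_0g_3^2-2g_0g_1g_3g_4\\
&\qquad+4g_0g_4(g_0g_4+g_2^2+a_1g_2+a_1^2)+4a_0g_4(a_0g_2-a_1g_1)\\
&\qquad+4b_3g_0(b_3g_2-g_2g_3-a_1g_3).
\end{align*}

\end{document}
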